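\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dt}{\operatorname{det}_2}

\begin{document}
\begin{frontmatter}

\title{Sharp Total Variation Rates in Limit Theorems for Nonlinear Functionals of the Second Wiener Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

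\begin{abstract}
We study the modulus of the analytic wavelet transform of the squared envelope of a Gaussian process with long-memory parameter $\beta\in(0,1)$. We bound the distance between its finite-dimensional distributions at scale $s$ and their limits in the total variation, multidimensional Kolmogorov and Wasserstein metrics. For $\beta<1/2$, if the slowly varying part of the spectral density has remainder $g$, the rate is $s^{2\beta-1}\int_1^s x^{-2\beta}g(x)\,dx$. It holds for every index of $g$ and is optimal for every $g$ and every wavelet. This improves the one-dimensional Kolmogorov bound $g(s)^{2/9}$ of G.-R.~Liu and solves an open problem in his paper. For $\beta\ge1/2$, the distance to the closest chi-distributed vector has exactly the order of the fourth cumulant, which is the square of Liu's bound. We also find the order of the distance to the limit itself.
\end{abstract}

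\begin{keyword}
analytic wavelet transform; central limit theorems; long-range dependence; non-central limit theorems; rate of convergence; regularized determinant; total variation.
\MSC[2010] Primary 60F05, 60G15, 60H05; Secondary 62M15.
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper concerns the law of a process obtained from a stationary Gaussian process $X$ in two steps. One first forms the squared envelope $Y=|X+i\mathcal HX|^2$, where $\mathcal H$ is the Hilbert transform. One then takes the modulus $U[s]Y$ of the analytic wavelet transform of $Y$ at scale $s$. The square $U^2[s]Y$ is the scalogram of $Y$, and compositions of this kind are the building blocks of scattering networks \cite{Mallat}. The law of $U[s]Y$ has no simple form, so one replaces it by its large-scale limit and needs to know the error.

Liu \cite{Liu} treated spectral densities $L(1/|\lambda|)|\lambda|^{\beta-1}$, where $L$ is slowly varying with a remainder $g$ of index $\tau\le0$. For $\beta<1/2$ and $-\tau<(1-2\beta)/4$, he used the method of \cite{ALOV} to bound by $g(s)^{2/9}$ the Kolmogorov distance between a linear combination of normalized scalogram values and its limit. He left the multidimensional Kolmogorov distance as an open problem. For $\beta>1/2$, he used Stein's method to bound a Wasserstein distance to a chi approximation by $s^{1-2\beta}L^2(s)$ if $\beta<3/4$, and by $s^{-1/2}$ if $\beta>3/4$.

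Our contributions are sharp versions of both results for whole random vectors. In Theorem \ref{thm:1}, for $\beta<1/2$ and every $\tau\le0$, we bound the total variation distance by a rate equal to $g(s)$ if $-\tau<1-2\beta$ and to $s^{2\beta-1}$ if $-\tau>1-2\beta$, and we prove matching lower bounds. In Theorem \ref{thm:2}, we show that the exact order of the chi approximation is the square of Liu's bound, and we include the critical values $\beta=1/2$ and $\beta=3/4$. In Theorem \ref{thm:3}, we find the distance to the limit when $\beta\ge1/2$. For a typical spectral density, that distance is of order $s^{-|1-2\beta|}$ on both sides of $\beta=1/2$.

Rates in non-central limit theorems are usually obtained by coupling the variable with its limit and estimating their mean-square distance \cite{ALOV,BN,Liu}. General inequalities on Wiener chaos convert such an estimate into one in total variation, with some loss in the exponent \cite{BCP,NNP,NPoly}. Even without that loss, the coupling would give only the square root of the true rate in Example \ref{ex}. We instead write the wavelet coefficients as Gaussian quadratic forms and differentiate their Laplace transform with respect to the spectral density. The resulting bound is linear in the change of the density. The determinant formula that we use is classical, and so is the fact that many nonzero eigenvalues force a characteristic function to decay; see \cite{HMP} for a far-reaching extension of the latter.

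For Gaussian limits on a fixed chaos, the optimal rate is the larger of the third and fourth cumulants. This was proved in \cite{BBNP,NP} for scalars, and recently by Chen, Chen and Liu \cite{CCL1,CCL2} for real vectors and for complex variables, with an added covariance mismatch in \cite{CCL2}. Their rate is an upper bound for our problem, but it is not sharp in general, because the third cumulant cancels to first order when moduli are taken. This is the familiar parity effect in Edgeworth expansions, and an unweighted form of our Lemma \ref{lem:even} can be read off from the expansion in \cite{CCL1}. What is new for $\beta\ge1/2$ is the lower bound for the moduli and the evaluation of the rates over the whole range.

Section \ref{sec:pre} sets up the model. Section \ref{sec:main} states the theorems and the key lemmas, and Section \ref{sec:concl} lists what remains open. The proofs are in Section \ref{sec:proofs}. The appendices contain lemmas on slowly varying functions, Laplace transforms and moments.

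\section{Preliminaries}\label{sec:pre}

\subsection{Analytic wavelet transform}

Let $\psi\in L^1(\R)$ be real and nonzero, with $\int\psi=0$, and put $\widehat\psi(\lambda)=\int e^{-iu\lambda}\psi(u)\,du$. We assume throughout that $\widehat\psi\in L^{4/3}$. Since $\widehat\psi$ is bounded, this is weaker than the condition $\widehat\psi\in L^1$ of \cite{Liu}, and it admits the Haar wavelet. With $\psi_s=s^{-1}\psi(\cdot/s)$, the analytic wavelet transform
$\mathcal W_sY=Y\star\psi_s+iY\star\mathcal H\psi_s$
is the linear filter with transfer function $2\widehat\psi(s\lambda)1_{\{\lambda>0\}}$. We set $U[s]Y=|\mathcal W_sY|$.

Fix $n\ge1$, times $t_1,\dots,t_n\in\R$ and scale factors $a_1,\dots,a_n>0$. We study the vector $(U[a_ks]Y(st_k))_{k\le n}$ as $s\to\infty$. The setting of \cite{Liu} is $a_1=\dots=a_n=1$. Define
\[
\phi_k(u)=8e^{it_ku}\widehat\psi(a_ku)1_{\{u>0\}} .
\]
Each $\phi_k$ is a nonzero element of $L^{4/3}\cap L^\infty$.

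\subsection{Envelope of stationary Gaussian processes}

Let $X(t)=\int_\R e^{i\lambda t}\sqrt{f(\lambda)}\,W(d\lambda)$ be a real stationary Gaussian process, where $W$ is a Hermitian complex Gaussian white noise. Its squared envelope is
\[
Y(t)=\Big|2\int_0^\infty e^{i\lambda t}\sqrt{f(\lambda)}\,W(d\lambda)\Big|^2 .
\]

\begin{Assumption}\label{A1}
The spectral density $f$ is integrable and $f(\lambda)=L(1/|\lambda|)|\lambda|^{\beta-1}$, where $\beta\in(0,1)$. The function $L>0$ is slowly varying at infinity and bounded on every interval $(0,a]$.
\end{Assumption}

The next assumption is used only for $\beta<1/2$. It is the usual notion of slow variation with remainder \cite[Section 3.12]{BGT}, and it follows from Assumption 1 of \cite{Liu}.

\begin{Assumption}\label{A2}
There is a function $g>0$, locally bounded on $[1,\infty)$, regularly varying of index $\tau\le0$ and tending to $0$, such that for some $C$ and all large $x$,
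\[
\sup_{1\le\eta\le2}\Big|\frac{L(\eta x)}{L(x)}-1\Big|\le Cg(x).
\]
\end{Assumption}

Put $h_\tau(\eta)=\int_1^\eta x^{\tau-1}dx$. We call the remainder \emph{exact} if there is $\kappa\ne0$ such that $(L(\eta x)/L(x)-1)/g(x)\to\kappa h_\tau(\eta)$ as $x\to\infty$, for every $\eta>0$. If $\tau<0$, then $L$ has a limit $L_\infty\in(0,\infty)$ by Lemma \ref{lem:L}.

We identify a Hilbert--Schmidt operator $A$ on $L^2(0,\infty)$ with its kernel. Its singular values are $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$, and $\|A\|_{S_p}$ is their $\ell^p$ norm. Consider the double Wiener--It\^o integral \cite{Major}
\[
Q(A)=\int'_{(0,\infty)^2}A(\lambda,\mu)\,W(d\lambda)\overline{W(d\mu)} .
\]
It satisfies $\overline{Q(A)}=Q(A^*)$ and $\E[Q(A)Q(B)]=\Tr(AB)$. If $A$ is self-adjoint with eigenvalues $\alpha_j$, then $Q(A)=\sum_j\alpha_j(|\zeta_j|^2-1)$, where the $\zeta_j$ are independent standard complex normal variables.

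For functions $p,q$ on $(0,\infty)$, define the symmetric bilinear forms
\[
\B_k(p,q)=\frac12\int_0^\infty\!\!\int_0^\infty\big|\phi_k(|\lambda-\mu|)\big|^2p(\lambda)q(\mu)\,d\lambda\,d\mu,\qquad \B=\sum_{k=1}^n\B_k .
\]
A \emph{weight} is a measurable $p\ge0$ with $\B(p,p)<\infty$. For a weight $p$, let
\[
K_k[p](\lambda,\mu)=\sqrt{p(\lambda)p(\mu)}\,\phi_k(\lambda-\mu),\qquad \bV[p]=\big(Q(K_k[p])\big)_{k\le n}.
\]
Note that $\bV[cp]=c\bV[p]$ for $c>0$.

\begin{Lemma}\label{lem:rep}
Under Assumption \ref{A1}, $(\mathcal W_{a_ks}Y(st_k))_{k\le n}$ has the law of $\bV[s^{-1}f(\cdot/s)]$. For any weight $p$, write $V_k=V_k[p]$ and $K_k=K_k[p]$. Then $\E[V_kV_l]=0$, and
\begin{gather}
\E[V_k\overline{V_l}]=\int_0^\infty\phi_k(u)\overline{\phi_l(u)}\int_0^\infty p(\mu)p(\mu+u)\,d\mu\,du,\label{cov}\\
\E|V_k|^4-2(\E|V_k|^2)^2=2\|K_k\|_{S_4}^4+4\|K_k^2\|_{S_2}^2,\label{cum}\\
\|K_k\|_{S_4}\le\|p\|_4\|\phi_k\|_{4/3}.\label{S4}
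\end{gather}
In particular, $\E|V_k|^2=\B_k(p,p)$.
\end{Lemma}

\section{Main results}\label{sec:main}

We write $F\lesssim G$ if $F(s)\le CG(s)$ for all large $s$, and $F\asymp G$ if also $G\lesssim F$. The constants may depend on $f$, $g$, $\psi$, $n$ and the pairs $(a_k,t_k)$. For $z\in\C^n$, $|z|$ is the vector of moduli and $\|z\|$ is the Euclidean norm.

\begin{Definition}
For random vectors $\mathbf A,\mathbf A'$ in $\R^n$, consider the supremum of $|\E h(\mathbf A)-\E h(\mathbf A')|$ over a class of functions $h$. Indicators of Borel sets give $d_{\rm TV}$, indicators of orthants $\prod_k(-\infty,z_k]$ give $d_{\rm Kol}$, and $1$-Lipschitz functions give $d_{\rm W}$. \emph{The symbol $d$ stands for any one of these three distances.} Borel functions with $|h(x)|\le1+\|x\|^5$ give a distance $D$, which satisfies $d\le D$.
\end{Definition}

\subsection{Non-central limit theorems}

Let $\beta<1/2$ and $\rho(\lambda)=\lambda^{\beta-1}$. Lemma \ref{lem:B} below shows that $\rho$ is a weight. Set
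\[
\bU_s=s^\beta L^{-1}(s)\big(U[a_ks]Y(st_k)\big)_{k\le n},\qquad \bU=|\bV[\rho]|,
\]
and
\[
r(s)=s^{2\beta-1}\int_1^sx^{-2\beta}g(x)\,dx .
\]
By Karamata's theorem, $r(s)\asymp g(s)$ if $-\tau<1-2\beta$. If $-\tau\ge1-2\beta$, then $g(s)=o(r(s))$. If $-\tau>1-2\beta$, then $r(s)\asymp s^{2\beta-1}$.

\begin{Theorem}\label{thm:1}
Let $0<\beta<1/2$. Under Assumption \ref{A1}, $d(\bU_s,\bU)\to0$. If Assumption \ref{A2} also holds, with any $\tau\le0$, then
\[
d(\bU_s,\bU)\lesssim r(s).
\]
Moreover, $d(\bU_s,\bU)\asymp r(s)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $-\tau<1-2\beta$, the remainder is exact, and $H(a_k)\ne0$ for some $k$, where
\[
H(a)=\int_0^\infty\!\!\int_0^\infty|\widehat\psi(\lambda-\mu)|^2(\lambda\mu)^{\beta-1}h_\tau(a/\mu)\,d\lambda\,d\mu .
\]
\item[(b)] $\int_1^\infty x^{-2\beta}g(x)\,dx<\infty$ and $J:=\int_0^\infty x^{-2\beta}\big(L^2(x)/L_\infty^2-1\big)dx\ne0$.
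\item[(c)] $-\tau=1-2\beta$, $\int_1^\infty x^{-2\beta}g(x)\,dx=\infty$, and the remainder is exact.
\end{enumerate}
\end{Theorem}

The function $H$ is strictly increasing. Hence the condition on $H$ holds whenever two of the $a_k$ differ, and for a single scale factor it excludes at most one value. The following statement has no exceptions.

\begin{Corollary}\label{cor}
For every $\beta<1/2$, every $g$ as in Assumption \ref{A2}, every wavelet $\psi$ and all $(a_k,t_k)$, there is a spectral density satisfying Assumptions \ref{A1} and \ref{A2} for which $\limsup_{s\to\infty}d(\bU_s,\bU)/r(s)>0$.
\end{Corollary}

\begin{Remark}
For $a_k=1$, the squared coordinates of $\bU_s$ are the variables $Z_s(t_k)$ of \cite{Liu}. Squaring changes neither $d_{\rm TV}$ nor $d_{\rm Kol}$, so Theorem \ref{thm:1} solves the open problem stated there. It also bounds the distance for $\sum_kc_kZ_s(t_k)$, uniformly in the $c_k$. By the product formula, $|V_k[\rho]|^2$ is a constant plus terms in the second and fourth chaos, as in \cite{Liu}. (In the second-order kernel we obtain the factor $32$ instead of the printed $8$, with $\xi$ restricted to $\lambda_1\xi<0$. We do not use this expansion.)
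\end{Remark}

The proof of Theorem \ref{thm:1} rests on two lemmas. The first compares the laws attached to two weights.

\begin{Lemma}\label{lem:comp}
There is a compact interval $I\subset(0,\infty)$, depending only on the $\phi_k$, with the following property. Suppose that $p_0,p_1$ are weights with $p_0,p_1\ge c_0>0$ on $I$ and $\B(p_0+p_1,p_0+p_1)\le C_0$. Then
\[
D\big(|\bV[p_0]|,|\bV[p_1]|\big)\le C\,\B\big(p_0+p_1,|p_1-p_0|\big),
\]
where $C$ depends only on $c_0$, $C_0$ and the $\phi_k$.
\end{Lemma}

\begin{Lemma}\label{lem:B}
If $p,q\ge0$ are nonincreasing on $(0,\infty)$, then
\begin{equation}\label{B1}
\B(p,q)\le C\Big(\int_0^1p\int_0^1q+\int_1^\infty pq\Big).
\end{equation}
If $\beta<1/2$ and $G\ge0$ is bounded and nonincreasing, then
\begin{equation}\label{B2}
\B\big(\rho,\rho\,G(s/\cdot)\big)\le Cs^{2\beta-1}\int_0^sx^{-2\beta}G(x)\,dx .
\end{equation}
The constants do not depend on $p$, $q$, $G$ or $s$.
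\end{Lemma}

\subsection{Central limit theorems}

Let $\beta\ge1/2$. Put $\Lambda(s)=\int_0^\infty f^2$ if this integral is finite, as it always is for $\beta>1/2$. Otherwise put $\Lambda(s)=\int_{1/s}^\infty f^2$. Define
\[
\widetilde\bU_s=\Big(\frac s{\Lambda(s)}\Big)^{1/2}\big(U[a_ks]Y(st_k)\big)_{k\le n},\qquad
\varepsilon(s)=\frac1{s\Lambda^2(s)}\int_{1/s}^\infty f^4 .
\]
Karamata's theorem gives
\[
\varepsilon(s)\asymp
\begin{cases}
s^{-1}, & 3/4<\beta<1,\\
s^{-1}\int_1^sL^4(x)\,dx/x, & \beta=3/4,\\
s^{2-4\beta}L^4(s), & 1/2<\beta<3/4,\\
L^4(s)\big(\int_1^sL^2(x)\,dx/x\big)^{-2}, & \beta=1/2 .
\end{cases}
\]
By Lemma \ref{lem:rep}, $\widetilde\bU_s$ has the law of $|\bV[w_s]|$, where $w_s=(s\Lambda(s))^{-1/2}f(\cdot/s)$. The covariance matrix $\bC_s$ of $\bV[w_s]$ has entries
\begin{equation}\label{Cs}
C_s(k,l)=\int_0^\infty\phi_k(u)\overline{\phi_l(u)}\,\frac{\Phi(u/s)}{\Lambda(s)}\,du,\qquad \Phi(v)=\int_0^\infty f(y)f(y+v)\,dy .
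\end{equation}
Let $\Psi(k,l)=\int\phi_k\overline{\phi_l}$. A centered complex Gaussian vector $\bN'$ is called \emph{circular} if $\E[N'_kN'_l]=0$ for all $k,l$. Its moduli are multiples of chi variables with two degrees of freedom. Let $\bN_s$ and $\bN$ be circular with covariance matrices $\bC_s$ and $\Psi$.

\begin{Theorem}\label{thm:2}
Let $1/2\le\beta<1$ and let Assumption \ref{A1} hold. Then
\[
d(\widetilde\bU_s,|\bN_s|)\asymp\varepsilon(s).
\]
More generally, uniformly over all circular Gaussian vectors $\bN'$ in $\C^n$,
\[
d(\widetilde\bU_s,|\bN'|)\asymp\varepsilon(s)+d(|\bN_s|,|\bN'|).
\]
\end{Theorem}

Up to a constant factor, $\bN_s$ is the Gaussian vector of \cite[Theorem 2]{Liu}. Thus the bound there can be squared, and no other choice of covariance improves the order further.

The distance to the limit $|\bN|$ is typically larger. To evaluate it explicitly we use a regularity condition.

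\begin{Assumption}\label{A3}
For some $y_1>0$, $f$ is nonincreasing on $(0,y_1]$ and of bounded variation on $[y_1,\infty)$. For some $\delta_0>0$, $\int_1^\infty|\widehat\psi(u)|^2u^{2\beta-1+\delta_0}du<\infty$.
\end{Assumption}

\begin{Theorem}\label{thm:3}
Let $1/2\le\beta<1$ and let Assumption \ref{A1} hold. Then $d(\widetilde\bU_s,|\bN|)\to0$, with the following rates.
\begin{enumerate}
\item[(a)] If $f\in L^2$, then
\[
d(\widetilde\bU_s,|\bN|)\asymp\Tr(\Psi-\bC_s)\gtrsim\int_0^{1/s}f^2 .
\]
Under Assumption \ref{A3}, all three quantities have the same order. For $\beta>1/2$, this order is $s^{1-2\beta}L^2(s)$.
\item[(b)] If $f\notin L^2$ and Assumption \ref{A3} holds, then $d(\widetilde\bU_s,|\bN|)\lesssim L^2(s)/\Lambda(s)$. This is the exact order if $\int_0^\infty|\widehat\psi(u)|^2\ln(4a_k/u)\,du\ne0$ for some $k$.
\end{enumerate}
\end{Theorem}

As with $H$, the last integral vanishes for at most one value of $a_k$. The key lemmas for Theorems \ref{thm:2} and \ref{thm:3} are the following.

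\begin{Lemma}\label{lem:even}
Let $(p_s)$ be weights such that the covariance matrix of $\bV[p_s]$ tends to $\Psi$ and $e_s:=\max_k\|K_k[p_s]\|_{S_4}^4\to0$. If $\bN_s$ is circular with the covariance of $\bV[p_s]$, then $D(|\bV[p_s]|,|\bN_s|)\lesssim e_s$.
\end{Lemma}

\begin{Lemma}\label{lem:eps}
Let $1/2\le\beta<1$ and let Assumption \ref{A1} hold. Then $\varepsilon(s)\to0$, $\bC_s\to\Psi$, and $\|K_k[w_s]\|_{S_4}^4\asymp\varepsilon(s)$ for every $k$.
\end{Lemma}

\begin{Example}\label{ex}
Let $f(\lambda)=|\lambda|^{\beta-1}(1+\lambda^2)^{-1}$ and let $\psi$ be the Mexican hat wavelet. Then $L(x)=x^2/(1+x^2)$ and we may take $g(x)=x^{-2}$. For $\beta<1/2$ we have $J<0$. By Theorems \ref{thm:1} and \ref{thm:3}, the distance to the limit has exact order $s^{-|1-2\beta|}$ for every $\beta\ne1/2$. At $\beta=1/2$ it has order $1/\ln s$, except possibly for one common value of the $a_k$.

For comparison, the bound of \cite[Theorem 1]{Liu} is never better than $s^{-(1-2\beta)/18}$. Under the natural coupling, the wavelet coefficients differ from their limits in $L^2$ by at least a multiple of $s^{\beta-1/2}$, because $L(s/\lambda)\le1/2$ for $\lambda\ge s$.
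\end{Example}

\section{Concluding remarks}\label{sec:concl}

For $\beta<1/2$, the error has two sources. The variation of $L$ at low frequencies contributes $g(s)$, and the frequencies of order one contribute $s^{2\beta-1}$. For $\beta\ge1/2$, the departure from a chi law is measured by the fourth cumulant, while the distance to the limit is typically dominated by the bias of the scalogram.

The upper bound of Theorem \ref{thm:1} is optimal over each class of densities defined by Assumption \ref{A2}. We have not determined the exact order for every individual density. In particular, the cases $J=0$ and $H(a_1)=\dots=H(a_n)=0$ remain open, as does the exceptional scale in Theorem \ref{thm:3}(b). In these cases the leading term of the bias vanishes. We have also not tracked how the constants depend on $n$.

\section{Proofs}\label{sec:proofs}

\emph{Reduction to independent filters.} After relabeling, let $\phi_1,\dots,\phi_m$ be a basis of the span of the $\phi_k$. There is a fixed matrix $\mathsf P$ such that each of $\bV[p]$, $\bN_s$ and $\bN$ is the image under $\mathsf P$ of its first $m$ coordinates. If $|h(x)|\le1+\|x\|^5$, then $z\mapsto h(|\mathsf Pz|)$ is even and $O(1+\|z\|^5)$. All our upper bounds on $D$ are proved for every even test function of this growth. In proving them, we may therefore assume that the $\phi_k$ are linearly independent, so that $\Psi$ is positive definite.

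\emph{Notation.} For $\theta,z\in\C^n$, let $\theta\cdot z=\re\sum_k\overline{\theta_k}z_k$. Then $\theta\cdot\bV[p]=Q(A_\theta[p])$, where
\[
A_\theta[p]=\tfrac12\sum_k\big(\overline{\theta_k}K_k[p]+\theta_kK_k[p]^*\big)
\]
is self-adjoint with kernel $\sqrt{p(\lambda)p(\mu)}\,m_\theta(\lambda-\mu)$. Here $m_\theta(u)=\frac12\sum_k\overline{\theta_k}\phi_k(u)$ for $u>0$, and $m_\theta(-u)=\overline{m_\theta(u)}$. Thus
\begin{equation}\label{mtheta}
|m_\theta(u)|^2\le\tfrac14\|\theta\|^2\sum_k\big|\phi_k(|u|)\big|^2 .
\end{equation}
We write $M(T)=\E e^{Q(T)}$, so that
\[
\E\,e^{\xi\cdot\bV[p]+i\theta\cdot\bV[p]}=M\big(A_\xi[p]+iA_\theta[p]\big).
\]
Finally, $\ell_s(\lambda)=L(s/\lambda)/L(s)$ and $\langle\lambda\rangle=\max(\lambda,1/\lambda)$.

\subsection{Proof of Lemma \ref{lem:rep}}

By the product formula, $Y(t)-\E Y(t)$ equals $4Q$ applied to the kernel $e^{it(\lambda-\mu)}\sqrt{f(\lambda)f(\mu)}$. The filter $\mathcal W_{a_ks}$ removes the mean and multiplies this kernel by $2\widehat\psi(a_ks(\lambda-\mu))1_{\{\lambda>\mu\}}$. The first claim follows from the unitary change of variables $(\lambda,\mu)\mapsto(\lambda/s,\mu/s)$.

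The kernels are supported on $\{\lambda>\mu\}$, so $\E[V_kV_l]=\Tr(K_kK_l)=0$. Formula \eqref{cov} is $\Tr(K_kK_l^*)$ written out.

For self-adjoint $A$, the fourth cumulant of $Q(A)$ is $6\Tr A^4$. By polarization, the joint cumulant of $Q(A_1),\dots,Q(A_4)$ is the sum of the traces of the products of the $A_j$ in their six cyclic orders. For $K_k,K_k,K_k^*,K_k^*$, two of these traces equal $\Tr(K_kK_k^*)^2$ and four equal $\Tr(K_k^2K_k^{*2})$. This proves \eqref{cum}.

For \eqref{S4}, write $\Tr(K_kK_k^*)^2$ as a fourfold integral. As in \cite{Liu}, apply H\"older's inequality to the four factors $p$ in the common translation variable. This gives
\[
\|K_k\|_{S_4}^4\le\|p\|_4^4\,\big\||\phi_k|\star|\phi_k(-\cdot)|\big\|_2^2 .
\]
By Young's inequality, the last factor is at most $\|\phi_k\|_{4/3}^4$. \qed

\subsection{Proof of Lemma \ref{lem:comp}}

\noindent$\bullet$ \emph{Lower bound on singular values.}
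Let $\nu=2n+3$ and $I=[1,1+R]$. The Gram matrix of the $\phi_k$ on $(0,R/2)$ tends to $\Psi$ as $R\to\infty$. Hence, for large $R$,
\[
\|A_\theta[1_I]\|_{S_2}^2=\int_{-R}^R(R-|u|)|m_\theta(u)|^2du\ge cR\|\theta\|^2 .
\]
By \eqref{S4}, $\|A_\theta[1_I]\|_{S_4}^4\le CR\|\theta\|^4$. The constants $c,C$ do not depend on $R$. By the Cauchy--Schwarz inequality, the rank of $A_\theta[1_I]$ is at least $c^2R/C$ for every $\theta\ne0$. Fix $R$ so large that this is at least $\nu$. The function $\theta\mapsto\sigma_\nu(A_\theta[1_I])$ is then continuous and positive on the unit sphere, so it has a positive minimum there.

If $p\ge c_0$ on $I$, then $A_\theta[1_I]$ is obtained from $A_\theta[p]$ by multiplying on both sides by $1_Ip^{-1/2}\le c_0^{-1/2}$. Therefore
\begin{equation}\label{sv}
\sigma_\nu(A_\theta[p])\ge c_0\,\sigma_\nu(A_\theta[1_I])\ge c\|\theta\| .
\end{equation}

\noindent$\bullet$ \emph{Interpolation of the weights.}
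Put $p_*=p_0+p_1$, $\Delta=\B(p_*,|p_1-p_0|)$ and $p_t=(1-t)p_0+tp_1$ for $0\le t\le1$. By \eqref{mtheta}, there is $\xi_0\in(0,1]$, depending only on $C_0$, such that $\|A_\xi[p_*]\|_{S_2}\le1/2$ whenever $\|\xi\|\le\xi_0$. For such $\xi$, set
\[
S=A_\xi[p_*]+iA_\theta[p_*],\qquad T_t=A_\xi[p_t]+iA_\theta[p_t]=P_t^{1/2}SP_t^{1/2}.
\]
Here $P_t$ is multiplication by $p_t/p_*\in[0,1]$, with $0/0=0$. Lemma \ref{lem:det} and \eqref{sv} give
\begin{equation}\label{Mt}
\|(1-T_t)^{-1}\|\le2,\qquad |M(T_t)|\le C(1+\|\theta\|)^{-\nu}.
\end{equation}

We also have $M(T_t)=1/\dt(1-P_tS)$, so $1-P_tS$ is invertible, and
\[
(1-P_tS)^{-1}P_t^{1/2}=P_t^{1/2}(1-T_t)^{-1}.
\]
With $\dot P=P_1-P_0$, formula \eqref{ddet} therefore yields
\[
\frac d{dt}\log M(T_t)=\Tr\big[P_t^{1/2}(1-T_t)^{-1}P_t^{1/2}\,S\dot PS\big].
\]
By \eqref{mtheta}, both $S|\dot P|^{1/2}$ and $|\dot P|^{1/2}S$ have squared Hilbert--Schmidt norm at most $(1+\|\theta\|)^2\Delta$. The same quantity then bounds $\|S\dot PS\|_{S_1}$. Using \eqref{Mt} and integrating over $t$, we get
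\[
|M(T_1)-M(T_0)|\le C\Delta(1+\|\theta\|)^{-2n-1}.
\]
By Lemma \ref{lem:inv}, the difference of the laws of $\bV[p_1]$ and $\bV[p_0]$ has a density bounded by $C\Delta e^{-c\|z\|}$. The claim follows. \qed

\subsection{Proof of Lemma \ref{lem:B}}

Both sides of \eqref{B1} are bilinear. By the layer-cake formula, it suffices to take $p=1_{(0,x)}$ and $q=1_{(0,y)}$. The kernel of $\B$ is a bounded integrable function of $\lambda-\mu$, so $\B(p,q)\le C\min(xy,x,y)$. This proves \eqref{B1}, because
\[
\min(xy,x,y)=\min(x,1)\min(y,1)+(\min(x,y)-1)_+ .
\]

For \eqref{B2}, let $q(\lambda)=\int_\lambda^\infty y^{\beta-2}G(s/y)\,dy$. This function is nonincreasing. Since $y\mapsto G(s/y)$ is nondecreasing, $q(\lambda)\ge\rho(\lambda)G(s/\lambda)$. By \eqref{B1} and Fubini's theorem,
\[
\B(\rho,q)\le C\int_0^1y^{\beta-1}G(s/y)\,dy+C\int_1^\infty y^{2\beta-2}G(s/y)\,dy .
\]
The second integral equals $s^{2\beta-1}\int_0^sx^{-2\beta}G(x)\,dx$. The first is at most $G(s)/\beta$, which is bounded by a multiple of the second because $G$ is nonincreasing. \qed

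\subsection{Proof of Theorem \ref{thm:1}}

By Lemma \ref{lem:rep}, $\bU_s$ has the law of $|\bV[\rho_s]|$, where $\rho_s=\rho\ell_s$. For $0\le\alpha<1-2\beta$, let
\[
\pi_\alpha(\lambda)=\lambda^{\beta-1}\langle\lambda\rangle^\delta\max(1,\lambda)^\alpha .
\]
If $\delta>0$ is small enough, then $\pi_0$ and $\pi_\alpha$ are decreasing, and $\B(\pi_0,\pi_\alpha)<\infty$ by \eqref{B1}. By Lemma \ref{lem:L}(a), $\rho_s\le C\pi_0$, and $\rho_s\to\rho$ locally uniformly. Hence Lemma \ref{lem:comp} applies for large $s$ and gives
\[
D(\bU_s,\bU)\lesssim\Delta(s):=\B\big(\rho+\rho_s,|\rho_s-\rho|\big).
\]
By dominated convergence, $\Delta(s)\to0$.

\medskip\noindent$\bullet$ \emph{Upper bound.}
If $-\tau<1-2\beta$, then Lemma \ref{lem:L}(b) gives $|\rho_s-\rho|\le Cg(s)\pi_{-\tau}$. Thus $\Delta(s)\lesssim g(s)\asymp r(s)$.

If $-\tau\ge1-2\beta$, take $G$ from Lemma \ref{lem:L}(c). Then $\ell_s\le C$ and $|\ell_s(\lambda)-1|\le C(G(s)+G(s/\lambda))$. By \eqref{B2},
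\[
\Delta(s)\lesssim G(s)+s^{2\beta-1}\int_0^sx^{-2\beta}G(x)\,dx\lesssim r(s).
\]
In all cases, $D(\bU_s,\bU)\lesssim r(s)$.

For the lower bounds, by Lemma \ref{lem:mom} it now suffices to show that for some $k$ the bias
\[
b_k(s)=\E U_{s,k}^2-\E U_k^2=\B_k(\rho_s+\rho,\rho_s-\rho)
\]
satisfies $|b_k(s)|\gtrsim r(s)$.

\medskip\noindent$\bullet$ \emph{Lower bound in case (a).}
We have $(\ell_s(\lambda)-1)/g(s)\to\kappa h_\tau(1/\lambda)$ pointwise. Since $\B(\pi_0,\pi_{-\tau})<\infty$, dominated convergence and a change of variables give
\[
\frac{b_k(s)}{g(s)}\to2\kappa\,\B_k\big(\rho,\rho\,h_\tau(1/\cdot)\big)=64\kappa a_k^{-2\beta}H(a_k).
\]
The limit is nonzero for some $k$.

\medskip\noindent$\bullet$ \emph{Lower bound in cases (b) and (c).}
Here $-\tau\ge1-2\beta$, so $g(s)=o(r(s))$. Put $\tilde\rho_s=\rho L(s/\cdot)/L_\infty$. Then $\tilde\rho_s\le C\rho$ and $\rho_s=(1+O(g(s)))\tilde\rho_s$. Fix $x_1\ge1$, and let $\hat\rho_s$ equal $\rho$ on $(0,s/x_1)$ and $\tilde\rho_s$ elsewhere. Then $b_k(s)=b'+b''+o(r(s))$, where
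\[
b'=\B_k(\hat\rho_s,\hat\rho_s)-\B_k(\rho,\rho),\qquad b''=\B_k(\tilde\rho_s+\hat\rho_s,\tilde\rho_s-\hat\rho_s).
\]

Let $e(y)=y^{\beta-1}(L(1/y)/L_\infty-1)1_{\{y\ge1/x_1\}}$, so that $\hat\rho_s=s^{\beta-1}(\rho+e)(\cdot/s)$. By \eqref{cov},
\[
b'=s^{2\beta-1}\int_0^\infty|\phi_k(u)|^2\,\Gamma(u/s)\,du,
\]
where
\[
\Gamma(v)=\int_0^\infty\big[\rho(y)e(y+v)+e(y)\rho(y+v)+e(y)e(y+v)\big]dy .
\]
Since $e\in L^2\cap L^\infty$ and $\rho\in L^1+L^2$, the function $\Gamma$ is bounded and continuous. Therefore
\begin{equation}\label{bprime}
s^{1-2\beta}b'\to\|\phi_k\|_2^2\,\Gamma(0)=\|\phi_k\|_2^2\int_0^{x_1}x^{-2\beta}\Big(\frac{L^2(x)}{L_\infty^2}-1\Big)dx .
\end{equation}

In case (b), we use $|\tilde\rho_s-\hat\rho_s|\le C\rho\,G(\max(s/\cdot,x_1))$. By \eqref{B2},
\[
s^{1-2\beta}|b''|\le C\int_0^\infty x^{-2\beta}G(\max(x,x_1))\,dx ,
\]
with $C$ independent of $x_1$. The right side tends to $0$ as $x_1\to\infty$, by dominated convergence. Together with \eqref{bprime}, this gives $s^{1-2\beta}b_k(s)\to\|\phi_k\|_2^2J\ne0$. Since $r(s)\asymp s^{2\beta-1}$, case (b) follows.

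In case (c), \eqref{bprime} gives $b'=o(r(s))$. By Lemma \ref{lem:L}(c), we may choose $x_1$ so that, for $x\ge x_1$, the difference $L(x)-L_\infty$ has constant sign and modulus at least $cg(x)$. Then $\tilde\rho_s-\hat\rho_s$ has constant sign, and $|b''|\ge\B_k(\hat\rho_s,|\tilde\rho_s-\hat\rho_s|)$. Choose $R$ with $\phi_k1_{(0,R)}\ne0$, and restrict the integral to $1\le\mu\le s/(2x_1)$ and $\mu<\lambda<\mu+R$. On this set, $\hat\rho_s(\lambda)=\rho(\lambda)\ge c\rho(\mu)$ for large $s$. Hence
\[
|b''|\gtrsim\int_1^{s/(2x_1)}\mu^{2\beta-2}g(s/\mu)\,d\mu=s^{2\beta-1}\int_{2x_1}^sx^{-2\beta}g(x)\,dx\asymp r(s).
\]
This completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}

For $\omega\ge0$, let $L(x)=x$ on $(0,1)$, and let
\[
L(x)=\exp\int_1^xg(y)\cos(\omega\ln y)\frac{dy}y\qquad\text{for }x\ge1.
\]
Then Assumptions \ref{A1} and \ref{A2} hold. If $-\tau\ge1-2\beta$, take $\omega=0$. The remainder is exact with $\kappa=1$, and $L$ is strictly increasing. So either case (c) of Theorem \ref{thm:1} applies, or case (b) applies with $J<0$.

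If $-\tau<1-2\beta$, take $\omega>0$ and put $z=\tau+i\omega$. Let $s\to\infty$ along a sequence on which $s^{i\omega}$ equals a fixed unimodular number $\zeta$. By the uniform convergence theorem for $g$,
\[
(\ell_s(\lambda)-1)/g(s)\to\re\big[\zeta(\lambda^{-z}-1)/z\big].
\]
As in case (a), with $\rho_z(\lambda)=\lambda^{\beta-1-z}$,
\[
b_1(s)/g(s)\to2\re\big[\zeta z^{-1}\big(\B_1(\rho,\rho_z)-\B_1(\rho,\rho)\big)\big].
\]
By the Riemann--Lebesgue lemma in the variable $\ln\lambda$, $\B_1(\rho,\rho_z)\to0$ as $\omega\to\infty$. The limit is therefore nonzero for a large $\omega$ and a suitable $\zeta$. Lemma \ref{lem:mom}, applied along the sequence, finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:even}}

Write $A_\theta=A_\theta[p_s]$ and $\bV=\bV[p_s]$. By Lemma \ref{lem:rep}, uniformly in $\theta$ and large $s$,
\[
\|A_\theta\|_{S_2}^2=\tfrac12\E\Big|\sum_k\overline{\theta_k}V_k\Big|^2\asymp\|\theta\|^2,\qquad \|A_\theta\|_{S_4}\le Ce_s^{1/4}\|\theta\| .
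\]
Fix $\xi_0\in(0,1]$ such that $\|A_\xi\|_{S_2}\le1/2$ for $\|\xi\|\le\xi_0$. For such $\xi$, put $T=A_\xi+iA_\theta$ and
\[
F(t)=M(tT)\exp\big(\tfrac12(1-t^2)\Tr T^2\big),\qquad -1\le t\le1 .
\]
Then $F(1)$, $F(-1)$ and $F(0)$ are the expectations of $e^{\xi\cdot z+i\theta\cdot z}$ under the laws of $\bV$, $-\bV$ and $\bN_s$.

\medskip\noindent$\bullet$ \emph{Decay of $F$.}
Let $x_j=\frac49\sigma_j(A_\theta)^2$ and $\Sigma=\sum_jx_j\asymp\|\theta\|^2$. We have $\re\Tr T^2\le\frac14-\Sigma$ and $(1+t^2x)e^{(1-t^2)x}\ge1+x$ for $x\ge0$. So Lemma \ref{lem:det} gives
\[
F^*:=\sup_{|t|\le1}|F(t)|\le C\prod_j(1+x_j)^{-1/2}.
\]
Let $\nu=2n+8$. For large $s$, every $x_j$ is at most $\|A_\theta\|_{S_4}^2\le\Sigma/\nu$. By concavity of the logarithm, $\prod_j(1+x_j)\ge(1+\Sigma/\nu)^\nu$. Hence $F^*\le C(1+\|\theta\|)^{-\nu}$.

\medskip\noindent$\bullet$ \emph{Cancellation of the third cumulant.}
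By \eqref{ddet},
\[
F'(t)=F(t)\big(t^2\Tr T^3+t^3\Tr[T^4(1-tT)^{-1}]\big).
\]
Put $k_3=|\Tr T^3|$ and $k_4=\|T\|_{S_4}^4$. Then $|F'|\le F^*(k_3+2k_4)$, and for $0\le t\le1$,
\[
|F'(t)-F'(-t)|\le k_3|F(t)-F(-t)|+4F^*k_4\le F^*(2k_3^2+4k_3k_4+4k_4).
\]
By H\"older's inequality, $k_3\le\|T\|_{S_2}\|T\|_{S_4}^2$. The last bracket is thus at most $Ce_s(1+\|\theta\|)^7$. Integrating over $t\in[0,1]$, we obtain
\[
|F(1)+F(-1)-2F(0)|\le Ce_s(1+\|\theta\|)^{-2n-1}.
\]
By Lemma \ref{lem:inv}, the average of the laws of $\bV$ and $-\bV$ differs from the law of $\bN_s$ by a density bounded by $Ce_se^{-c\|z\|}$. An even test function has the same expectation under $\bV$ and $-\bV$, which proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:eps}}

We have $w_s(\lambda)=\gamma_s\lambda^{\beta-1}\ell_s(\lambda)$, where $\gamma_s^2=s^{1-2\beta}L^2(s)/\Lambda(s)$. Here $\gamma_s\to0$. If $f\in L^2$, this holds because $\gamma_s^2\asymp\int_{1/s}^{2/s}f^2$. Otherwise $\beta=1/2$, and it holds because $L^2(s)=o(\int_1^sL^2(x)\,dx/x)$ \cite[Proposition 1.5.9a]{BGT}.

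Let $w_s^+=w_s1_{[1,\infty)}$. By the definitions, $\|w_s^+\|_2\le1$, $\|w_s^+\|_2\to1$ and $\|w_s^+\|_4^4=\varepsilon(s)$. Lemma \ref{lem:L}(a) gives $\int_0^1w_s\lesssim\gamma_s$ and $\sup w_s^+\lesssim\gamma_s$, and $w_s\asymp\gamma_s$ on each fixed compact interval in $(0,\infty)$. Therefore
\begin{equation}\label{gam}
\gamma_s^4\lesssim\varepsilon(s)\lesssim\gamma_s^2 ,
\end{equation}
and in particular $\varepsilon(s)\to0$. Also,
\begin{equation}\label{low}
\|K_k[w_s]-K_k[w_s^+]\|_{S_2}^2=\int_0^1w_s(\mu)\int_\mu^\infty|\phi_k(\lambda-\mu)|^2w_s(\lambda)\,d\lambda\,d\mu\lesssim\gamma_s^2 .
\end{equation}
Combining \eqref{S4} for $w_s^+$ with \eqref{gam} and \eqref{low} gives $\|K_k[w_s]\|_{S_4}^4\lesssim\varepsilon(s)$.

\medskip\noindent$\bullet$ \emph{Lower bound on the norm.}
Choose $R\ge1$ with $\phi_k1_{(0,R)}\ne0$, and let $I_j=[jR,(j+1)R)$ for $j\ge1$. The norm $\|K_k[1_{I_j}]\|_{S_4}$ is positive and independent of $j$. Passing to the block diagonal part of an operator does not increase its $S_4$ norm. Hence
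\[
\|K_k[w_s]\|_{S_4}^4\ge\sum_j\|K_k[w_s1_{I_j}]\|_{S_4}^4\ge c\sum_j\Big(\inf_{I_j}w_s\Big)^4 .
\]
By the uniform convergence theorem, there is $y_0>0$ such that $\inf_{I_j}w_s\ge c\sup_{I_j}w_s$ whenever $jR\le y_0s$. The sum is therefore at least a multiple of $\int_R^{y_0s}w_s^4$.

This integral dominates the two remaining parts of $\varepsilon(s)=\int_1^\infty w_s^4$. Indeed, $\int_1^Rw_s^4\lesssim\int_R^{2R}w_s^4$. Also, $\int_{y_0s}^\infty w_s^4$ is a fixed multiple of $\int_{y_0s/2}^{y_0s}w_s^4$, because $\int_{y_0}^\infty f^4<\infty$.

\medskip\noindent$\bullet$ \emph{Convergence of the covariance.}
If $f\in L^2$, then $\Phi$ is continuous and $\Phi\le\Phi(0)=\Lambda(s)$, so \eqref{Cs} gives $\bC_s\to\Psi$.

Suppose that $f\notin L^2$. By \eqref{cov} and \eqref{low}, it suffices to show that
\[
\int w_s^+(\mu)w_s^+(\mu+u)\,d\mu\to1
\]
for each $u>0$, since this integral is at most $1$. Given $\delta>0$, the uniform convergence theorem provides $R\ge1$ and $y_0>0$ such that $w_s(\mu+u)\ge(1-\delta)w_s(\mu)$ for $R\le\mu\le y_0s$. The integral of $(w_s^+)^2$ outside this range is $O(\gamma_s^2+1/\Lambda(s))=o(1)$. The lower limit is thus at least $1-\delta$. \qed

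\subsection{Proof of Theorem \ref{thm:2}}

We use two elementary facts about circular Gaussian vectors. First, suppose that their covariance matrices $\bC',\bC''$ lie in a fixed compact set of positive definite matrices. Differentiating the Gaussian density along the segment between them gives
\begin{equation}\label{G1}
D(|\bN'|,|\bN''|)\le C\|\bC'-\bC''\| .
\end{equation}
Second, let $N',N''$ be scalar with variances $v',v''$, where $v''$ lies in a fixed compact subset of $(0,\infty)$. Then
\begin{equation}\label{G2}
d(|N'|,|N''|)\ge c\min(1,|v'-v''|).
\end{equation}
This follows from $\mathbb P(|N'|>x)=e^{-x^2/v'}$ and $\E|N'|=\sqrt{\pi v'}/2$.

Lemmas \ref{lem:even} and \ref{lem:eps} give $D(\widetilde\bU_s,|\bN_s|)\lesssim\varepsilon(s)$. By the triangle inequality, the theorem will follow once we show that
\begin{equation}\label{goal}
d(\widetilde\bU_s,|\bN'|)\gtrsim\varepsilon(s)\quad\text{uniformly in }\bN'.
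\end{equation}
It is enough to compare first coordinates. Let $v'=\E|N_1'|^2$ and $v_s=C_s(1,1)$, and recall that $v_s\to\Psi(1,1)>0$.

If $v'\notin[v_s/2,2v_s]$, then \eqref{G2} gives $d(\widetilde U_{s,1},|N_1'|)\ge c-C\varepsilon(s)$, which implies \eqref{goal}.

Otherwise, put $\epsilon=\varepsilon(s)+|v_s-v'|$. By \eqref{G1}, $D(\widetilde U_{s,1},|N_1'|)\le C\epsilon$. By \eqref{cum} and Lemma \ref{lem:eps},
\[
\E\widetilde U_{s,1}^2-\E|N_1'|^2=v_s-v',\qquad
\E\widetilde U_{s,1}^4-\E|N_1'|^4\ge c\varepsilon(s)+2(v_s^2-v'^2).
\]
At least one of these two differences has modulus at least $c'\epsilon$. Lemma \ref{lem:mom} now gives \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{thm:3}}

By Theorem \ref{thm:2}, \eqref{G1} and \eqref{G2},
\begin{equation}\label{sand}
\max_k|C_s(k,k)-\Psi(k,k)|\lesssim d(\widetilde\bU_s,|\bN|)\lesssim\varepsilon(s)+\|\bC_s-\Psi\| .
\end{equation}
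The right side tends to $0$ by Lemma \ref{lem:eps}.

Let $v>0$ and $y>0$; if $f\in L^2$, we also allow $y=0$. Expanding the square shows that
\[
\Xi(y,v):=\int_y^\infty f(x)\big(f(x)-f(x+v)\big)dx=\frac12\int_y^{y+v}f^2+\frac12\int_y^\infty\big(f(x)-f(x+v)\big)^2dx .
\]
Suppose that Assumption \ref{A3} holds and $y+v\le y_1/2$. For $x\le y_1/2$, the square in the last integral is at most $f^2(x)-f^2(x+v)$. The range $x>y_1/2$ contributes $O(v)$, by bounded variation. Hence
\begin{equation}\label{Xi}
\Xi(y,v)\le\int_y^{y+v}f^2+Cv .
\end{equation}

\noindent$\bullet$ \emph{Case $f\in L^2$.}
Put $F(v)=\int_0^vf^2$. We have $\Phi(0)-\Phi(v)=\Xi(0,v)\ge F(v)/2$. By \eqref{Cs}, the matrix $\Psi-\bC_s$ is therefore positive semidefinite, and its entries are bounded by
\begin{equation}\label{tr}
\Tr(\Psi-\bC_s)=\frac1{\Phi(0)}\sum_k\int_0^\infty|\phi_k(u)|^2\,\Xi(0,u/s)\,du .
\end{equation}
For fixed $u>0$, we have $F(u/s)\gtrsim\gamma_s^2$. Also,
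\[
F(u/s)-F(1/s)=\Phi(0)\gamma_s^2\int_1^u\lambda^{2\beta-2}\ell_s^2(\lambda)\,d\lambda .
\]
By Lemma \ref{lem:L}(a), it follows that $F(u/s)\asymp F(1/s)$ for fixed $u$. It also follows that, for any $\delta>0$ and uniformly in $u$,
\begin{equation}\label{Fb}
F(u/s)\le CF(1/s)\max(1,u)^{2\beta-1+\delta}.
\end{equation}
Thus $\Tr(\Psi-\bC_s)\gtrsim F(1/s)\gtrsim\gamma_s^2\gtrsim\varepsilon(s)$, by \eqref{gam}. The first assertion of (a) now follows from \eqref{sand}.

Under Assumption \ref{A3}, we have $\Xi(0,v)\le CF(v)$ for all $v>0$. For $v\le y_1/2$, this follows from \eqref{Xi} and $F(v)\ge vf^2(y_1)$. For larger $v$, it follows from $\Xi(0,v)\le\Phi(0)$. Inserting \eqref{Fb} into \eqref{tr} gives $\Tr(\Psi-\bC_s)\lesssim F(1/s)$. For $\beta>1/2$, Karamata's theorem gives $F(1/s)\asymp s^{1-2\beta}L^2(s)$.

\medskip\noindent$\bullet$ \emph{Case $f\notin L^2$.}
Here $\beta=1/2$ and $\gamma_s^2=L^2(s)/\Lambda(s)$. For $R>1$,
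\[
\Phi(v)-\Lambda(1/v)=\int_0^{Rv}f(x)f(x+v)\,dx-\int_v^{Rv}f^2-\Xi(Rv,v).
\]
Divide by $L^2(1/v)$ and let $v\to0$. By Lemma \ref{lem:L}(a), the first two terms together tend to
\[
\int_0^R\frac{d\lambda}{\sqrt{\lambda(\lambda+1)}}-\ln R .
\]
By \eqref{Xi}, the modulus of the third has upper limit at most $1/R$. Letting $R\to\infty$, we obtain $\Phi(v)-\Lambda(1/v)\sim L^2(1/v)\ln4$. Consequently,
\[
\Theta_s(u):=\frac{\Phi(u/s)-\Lambda(s)}{L^2(s)}=\frac{\Phi(u/s)-\Lambda(s/u)}{L^2(s)}-\int_1^u\ell_s^2(\lambda)\frac{d\lambda}\lambda\ \longrightarrow\ \ln\frac4u .
\]

Moreover, $|\Theta_s(u)|\le C\langle u\rangle^\delta$ for every $\delta>0$. Lemma \ref{lem:L}(a) gives this for the integral term, and for the first term when $u/s\le v_0$, with $v_0$ small and fixed. When $u/s>v_0$, the numerator of the first term is bounded, and $L^{-2}(s)\le s^\delta\le Cu^\delta$.

By \eqref{Cs}, Assumption \ref{A3} and dominated convergence,
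\[
\gamma_s^{-2}\big(C_s(k,l)-\Psi(k,l)\big)\to\int_0^\infty\phi_k(u)\overline{\phi_l(u)}\ln(4/u)\,du .
\]
For $k=l$, the limit is $64a_k^{-1}\int_0^\infty|\widehat\psi(u)|^2\ln(4a_k/u)\,du$. Assertion (b) follows from \eqref{gam} and \eqref{sand}. \qed

\appendix

\section{Lemma about the slowly varying function $L$}

We use two standard facts about a function $R$ that varies regularly with index $\tau$ \cite[Theorems 1.5.2 and 1.5.6]{BGT}. The uniform convergence theorem says that $R(\eta x)/R(x)\to\eta^\tau$ locally uniformly in $\eta>0$. Potter's bound says that for each $\delta>0$ there is $x_0$ such that $R(y)/R(x)\le2(y/x)^\tau\langle y/x\rangle^\delta$ for $x,y\ge x_0$.

\begin{Lemma}\label{lem:L}
Let Assumption \ref{A1} hold and let $\delta>0$. The bounds on $\ell_s$ below hold for all large $s$ and all $\lambda>0$.
\begin{enumerate}
\item[(a)] $\ell_s(\lambda)\le C\langle\lambda\rangle^\delta$, and $\ell_s\to1$ locally uniformly.
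\item[(b)] Under Assumption \ref{A2}, $|\ell_s(\lambda)-1|\le Cg(s)\langle\lambda\rangle^\delta\max(1,\lambda)^{-\tau}$.
\item[(c)] Under Assumption \ref{A2} with $\tau<0$, $L$ has a limit $L_\infty\in(0,\infty)$. The nonincreasing function $G(x)=\sup_{y\ge x}|L(y)-L_\infty|$ is bounded, and $G(x)\lesssim g(x)$. If the remainder is exact, then $L_\infty-L(x)\sim\kappa L_\infty g(x)/|\tau|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The convergence is the uniform convergence theorem. For $s/\lambda\ge x_0$, the inequality is Potter's bound. Otherwise $L(s/\lambda)\le C$ and $1/L(s)\le s^\delta\le(x_0\lambda)^\delta$.

(b) Enlarge $x_0$ if necessary. Summing Assumption \ref{A2} over dyadic intervals gives
\begin{equation}\label{dy}
\Big|\ln\frac{L(y)}{L(x)}\Big|\le C\sum_{j\ge0:\ 2^jx\le y}g(2^jx),\qquad y\ge x\ge x_0 .
\end{equation}
Let $\lambda\le s/x_0$. Apply \eqref{dy} with $\{x,y\}=\{s,s/\lambda\}$, and use Potter's bound for $g$. This gives
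\[
|\ln\ell_s(\lambda)|\le Cg(s)\langle\lambda\rangle^{\delta/2}\max(1,\lambda)^{-\tau}.
\]
The claim then follows from $|\ell-1|\le\max(1,\ell)|\ln\ell|$ and (a) with $\delta/2$. For $\lambda>s/x_0$, combine (a) with $1\le g(s)s^{-\tau+\delta/2}\le Cg(s)\lambda^{-\tau+\delta/2}$.

(c) For $\tau<0$, Potter's bound shows that the sum in \eqref{dy} is at most $Cg(x)$, whatever $y$ is. Hence $\ln L$ converges and $G(x)\lesssim g(x)$. The function $G$ is bounded because $L$ is. If the remainder is exact, dominated convergence gives
\[
\frac{\ln(L_\infty/L(x))}{g(x)}=\sum_{j\ge0}\frac1{g(x)}\ln\frac{L(2^{j+1}x)}{L(2^jx)}\to\kappa h_\tau(2)\sum_{j\ge0}2^{j\tau}=\frac\kappa{|\tau|}.\qedhere
\]
\end{proof}

\section{Laplace transforms and moments}

Let $T$ be a Hilbert--Schmidt operator with eigenvalues $z_j$. Its regularized determinant is $\dt(1-T)=\prod_j(1-z_j)e^{z_j}$. We use the following facts \cite[Chapter IV]{GK}, \cite[Chapter 9]{Simon}. The determinant is continuous in the $S_2$ norm, and it is nonzero exactly when $1-T$ is invertible. For bounded $P$, $\dt(1-PT)=\dt(1-TP)$. If $T_t$ is affine in $t$ and $1-T_t$ is invertible, then
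\begin{equation}\label{ddet}
\frac d{dt}\log\dt(1-T_t)=-\Tr\big[(1-T_t)^{-1}T_t\dot T_t\big].
\end{equation}

\begin{Lemma}\label{lem:det}
Let $T=B+iA$, where $A,B$ are self-adjoint Hilbert--Schmidt operators and $\|B\|_{S_2}\le1/2$. Then $\|(1-T)^{-1}\|\le2$, $M(T)=1/\dt(1-T)$, and
\[
|M(T)|\le2\prod_j\big(1+\tfrac49\sigma_j(A)^2\big)^{-1/2}.
\]
\end{Lemma}

\begin{proof}
The first claim holds because the self-adjoint part of $1-T$ is at least $1/2$.

Suppose that $T$ acts on a finite-dimensional subspace. Then $Q(T)=\sum_{j,l}T_{jl}\zeta_j\overline{\zeta_l}-\Tr T$, and a Gaussian integral gives $M(T)=e^{-\Tr T}/\det(1-T)$. With $\tilde A=(1-B)^{-1/2}A(1-B)^{-1/2}$,
\[
|\dt(1-T)|=\dt(1-B)\prod_j\big(1+\sigma_j(\tilde A)^2\big)^{1/2}.
\]
Here $\sigma_j(\tilde A)\ge\frac23\sigma_j(A)$. Also $\dt(1-B)\ge e^{-1/4}>1/2$, because $(1-b)e^b\ge e^{-b^2}$ for $|b|\le1/2$.

In general, compress $T$ to an increasing sequence of finite-dimensional subspaces with dense union. The compressions $T_j=B_j+iA_j$ converge in $S_2$, so $Q(T_j)\to Q(T)$ in $L^2$. The variables $e^{Q(T_j)}$ are uniformly integrable, since $\E|e^{Q(T_j)}|^{3/2}=1/\dt(1-\frac32B_j)$ is bounded. Both claims pass to the limit.
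\end{proof}

\begin{Lemma}\label{lem:inv}
Let $\mu$ be a finite signed measure on $\C^n$. Suppose that for $\|\xi\|\le\xi_0$ the function $e^{\xi\cdot z}$ is $|\mu|$-integrable and, for all $\theta$,
\[
\Big|\int e^{\xi\cdot z+i\theta\cdot z}\mu(dz)\Big|\le\epsilon(1+\|\theta\|)^{-2n-1}.
\]
Then $\mu$ has a density bounded by $C\epsilon e^{-c\|z\|}$, where $C$ and $c>0$ depend only on $n$ and $\xi_0$.
\end{Lemma}

\begin{proof}
By Fourier inversion on $\R^{2n}$, the measure $e^{\xi\cdot z}\mu(dz)$ has a density bounded by $C\epsilon$. Apply this with $\xi$ equal to $\pm\xi_0$ times each real coordinate vector.
\end{proof}

\begin{Lemma}\label{lem:mom}
Let $\mathbf A,\mathbf A'$ have nonnegative coordinates and finite fifth moments. Suppose that $D(\mathbf A,\mathbf A')\le C\epsilon$ and that $|\E A_k^j-\E(A_k')^j|\ge c\epsilon$ for some $k$ and some $j\in\{2,4\}$. Then $d(\mathbf A,\mathbf A')\ge c'\epsilon$, where $c'>0$ depends only on $c$ and $C$.
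\end{Lemma}

\begin{proof}
Let $R\ge1$. The function $\min(x,R)^j=\int_0^Rjy^{j-1}1_{\{x>y\}}dy$ is $4R^3$-Lipschitz on $[0,\infty)$, and $0\le x^j-\min(x,R)^j\le x^5/R$. For each of the three distances, it follows that
\[
c\epsilon\le4R^4d(\mathbf A,\mathbf A')+C\epsilon/R .
\]
Take $R=\max(1,2C/c)$.
\end{proof}

\end{document}
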